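# A short proof of the minimal enumeration theorem for total causal effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Perković showed that their algorithm IDGraphs partitions a class of Markov equivalent DAGs into subclasses on which a given total effect is identified, and that different subclasses give different effects. We give a short proof. A Markov chain along one path separates the two branches of each step of the algorithm: in one branch intervening is the same as conditioning, and in the other it does nothing. Identification within a subclass follows from Bayes' rule, applied one edge at a time. The argument also proves the theorem of Guo and Perković on necessary orientations, and Perković's identifiability criterion, which the original proof quotes.

## 1. The theorem

### Graphs

Fix a finite vertex set $V$ and disjoint subsets $A$ (treatments) and $Y$ (outcomes). A *v-structure* is a triple $u\to v\leftarrow w$ with $u,w$ nonadjacent. For a partially directed graph $G$, let $[G]$ be the set of directed acyclic graphs (DAGs) that have the same adjacencies and v-structures as $G$ and contain every arrow of $G$.

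An *MPDAG* is a partially directed graph $G$ that is closed under Meek's orientation rules [5] and has $[G]\ne\emptyset$. In [2], nonemptiness is part of the hypothesis that $G$ is causal. For an undirected edge $u-w$ of $G$, write $G_{u\to w}$ for the graph obtained by orienting it as $u\to w$ and closing under the rules.

Call a path $(v_0,\dots,v_k)$ of $G$ **bad** if

- $v_0\in A$, $v_k\in Y$, and no other vertex of the path lies in $A$;
- $G$ has no *backward arrow* $v_j\to v_i$ with $i<j$;
- the first edge $v_0-v_1$ is undirected.

In the language of [2], this is a proper possibly causal path from $A$ to $Y$ that starts with an undirected edge.

### Effects

Densities are taken with respect to a product measure, and equalities between them hold up to null sets. We take them to be positive so that their conditionals are defined. Remark 1 treats densities with zeros.

A density $f$ is *consistent* with a DAG $D$ if it is a product of conditional densities $q_v(x_v\mid x_{\mathrm{pa}_D(v)})$, one for each vertex, where $\mathrm{pa}_D(v)$ is the set of parents of $v$. The factors are then the conditionals $f(x_v\mid x_{\mathrm{pa}_D(v)})$. All members of $[G]$ have the same consistent densities (see [11], or Section 3), and we call these densities consistent with $G$.

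Under $D$, the interventional density $f(x_Y\mid \mathrm{do}(x_A))$ is obtained by deleting the factors of the vertices in $A$:

$$
\Phi_D f=\int\prod_{v\notin A}f(x_v\mid x_{\mathrm{pa}_D(v)})\;dx_{V\setminus(A\cup Y)}. \tag{1}
$$

The effect of $A$ on $Y$ is *identified in $G$* if the map $\Phi_D$ is the same for all $D\in[G]$.

### Statements

**IDGraphs$(G)$.** If $G$ has no bad path, output $G$. Otherwise, take the first edge $a-v$ of any shortest bad path, and recurse on $G_{a\to v}$ and $G_{v\to a}$.

**Theorem 1** (Guo and Perković [2, Theorem 3]). *Let $G_1,\dots,G_n$ be the output of IDGraphs on an MPDAG $G$.*

*(i) The effect of $A$ on $Y$ is identified in each $G_i$.*

*(ii) For any $i\ne j$, there is a density consistent with $G$ for which the effects identified in $G_i$ and $G_j$ differ.*

*(iii) The sets $[G_1],\dots,[G_n]$ partition $[G]$.*

We also prove the two results that precede this theorem in [2].

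**Theorem 2.** *Let $G$ be an MPDAG.*

*(a) ([2, Theorem 2].) Let $a-v$ be the first edge of a shortest bad path of $G$. Then the effect is not identified in any MPDAG $H$ with $[H]\subseteq[G]$ in which $a-v$ is undirected.*

*(b) (Perković [7].) The effect is identified in $G$ if and only if $G$ has no bad path.*

## 2. Previous work and what is new

The IDA algorithms [4, 6, 8] list the possible effects, but may list one effect several times. Guo and Perković [2] removed the repetitions. Theirs is the only earlier proof of Theorem 1 that I know. It runs as follows.

- Part (i) is deduced from Perković's criterion. Her proof of the criterion [7] develops a bucket decomposition, a partial causal ordering and an identification formula. LaPlante and Perković [3] extend that work to conditional effects.
- Part (ii) rests on a structural lemma [2, Lemma B.1] that classifies the orientations of a shortest bad path into one unshielded and two shielded cases. Two Gaussian models are built, the second with nonzero coefficients on chords of the path. The effects are compared using the three rules of the do-calculus, Gaussian conditioning and Wright's path rule, ending in an inequality between covariances.
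- Theorem 2(a) has a separate graphical proof, which uses the criterion and a path lemma from [8].

The new contribution is the proof, which has two parts.

1. **Separation (Lemma 4).** One Markov chain on the path works for every DAG in the class, whether or not the path is shielded. Its effect is exactly $f(x_Y\mid x_A)$ or $f(x_Y)$, according to the direction of the first edge. This removes the structural lemma, the second model, the do-calculus, Wright's rule and the covariance inequality. It also replaces the separate proof of Theorem 2(a).
2. **Agreement (Lemma 5).** Identification is proved directly by comparing two DAGs that differ in one arrow. Neither buckets nor an identification formula are needed.

Some ingredients are borrowed. A density supported on one path is used in the unshielded case of [2], following [7, 9]. The two opening observations in the proof of Lemma 4 also appear in [2]. Proving invariance by reversing covered arrows is Chickering's method [1], which Teh [10] recently applied to transportability in MPDAGs.

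We quote one result without proof. It is the soundness and completeness of Meek's rules [5] (see also [8]), in the following form.

> **(M)** If $u-w$ is an undirected edge of an MPDAG $G$, then $G_{u\to w}$ is an MPDAG, and $[G_{u\to w}]=\{D\in[G]: u\to w\text{ is in }D\}$. In particular, both orientations of the edge occur in $[G]$.

This says that the orientation subroutine of IDGraphs is correct, and the original proof relies on it too. It involves no treatments, outcomes or densities.

## 3. Covered arrows

An arrow $u\to w$ of a DAG is *covered* if $\mathrm{pa}(w)=\mathrm{pa}(u)\cup\{u\}$. The next lemma is classical. We include its proof for completeness.

**Lemma 3** (Chickering [1]). *Any two DAGs $D,D'\in[G]$ are joined by a sequence of DAGs in $[G]$, each obtained from the previous one by reversing a covered arrow.*

*Proof.* Suppose $D\ne D'$. Call an arrow of $D$ *wrong* if it is reversed in $D'$. In a topological order of $D$, choose a wrong arrow $u\to w$ with $w$ earliest and, subject to that, $u$ latest. We show that it is covered.

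Suppose $z\to u$ is in $D$. This arrow is not wrong, so $z\to u\leftarrow w$ occurs in $D'$ but not in $D$. The two DAGs have the same v-structures, so $z$ and $w$ are adjacent. By acyclicity, $z\to w$ is in $D$.

Conversely, suppose $z\to w$ is in $D$, with $z\ne u$. Then $z\to w\leftarrow u$ occurs in $D$ but not in $D'$, so $z$ and $u$ are adjacent. If $u\to z$ were in $D$, then by our choice neither $u\to z$ nor $z\to w$ would be wrong, and $D'$ would contain the cycle $u\to z\to w\to u$. So $z\to u$ is in $D$.

Now reverse $u\to w$. This creates no cycle, since any other directed path from $u$ to $w$ would pass through a parent of $u$. It changes no v-structure, since every other parent of $u$ or $w$ is adjacent to both. It keeps the arrows of $G$, since none of them is wrong. The result lies in $[G]$ and has one wrong arrow fewer, so we finish by induction. ∎

Reversing a covered arrow $u\to w$ changes only the factors of $u$ and $w$. With $P=\mathrm{pa}(u)$, Bayes' rule shows that their product is unchanged:

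$$
f(x_u\mid x_P)\,f(x_w\mid x_u,x_P)=f(x_w\mid x_P)\,f(x_u\mid x_w,x_P). \tag{2}
$$

In particular, all members of $[G]$ have the same consistent densities.

## 4. The proof

**Lemma 4 (separation).** *Let $p=(v_0,\dots,v_k)$ be a shortest bad path of an MPDAG $G$, and put $a=v_0$ and $y=v_k$. There is a Gaussian density $f$ consistent with $G$ such that, for every $D\in[G]$,*

$$
\Phi_D f=\begin{cases} f(x_Y) & \text{if } a\leftarrow v_1 \text{ is in } D,\\[2pt] f(x_Y\mid x_A) & \text{if } a\to v_1 \text{ is in } D.\end{cases}
$$

*The mean of $X_y$ under $\mathrm{do}(x_A)$ is $0$ in the first case and $2^{-k}x_a$ in the second.*

*Proof.* Since $p$ is shortest, it has two properties.

**(P1)** *For $i\ge2$, any edge of $G$ between $a$ and $v_i$ is $a\to v_i$.* It cannot be a backward arrow. If it were undirected, $(a,v_i,\dots,v_k)$ would be a shorter bad path.

**(P2)** *For $2\le i<k$, no $D\in[G]$ contains the collider $v_{i-1}\to v_i\leftarrow v_{i+1}$.* The vertices $v_{i-1}$ and $v_{i+1}$ are nonadjacent, since otherwise skipping $v_i$ would give a shorter bad path. So the collider would be a v-structure of $D$, hence of $G$, and $G$ would have the backward arrow $v_{i+1}\to v_i$.

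Let $f$ be the density under which $X_{v_0},\dots,X_{v_k}$ form the Markov chain

$$
X_{v_0}\sim N(0,1),\qquad X_{v_i}\mid X_{v_{i-1}}\sim N\!\left(\tfrac12X_{v_{i-1}},\tfrac34\right),
$$

and the other variables are standard normal, independent of each other and of the chain. Only one vertex of $A$ lies on $p$. Therefore

$$
f(x_A)=\prod_{b\in A}f(x_b),\qquad \mathbb E[X_y]=0,\qquad \mathbb E[X_y\mid X_A=x_A]=2^{-k}x_a .
$$

*Suppose $a\leftarrow v_1$ is in $D$.* Together with (P2), this shows that $p$ has no collider in $D$. So it has the form $v_0\leftarrow\cdots\leftarrow v_s\to\cdots\to v_k$ for some $1\le s\le k$. A Markov chain can be generated outwards from any of its terms, so

$$
f(x)=f(x_{v_s})\prod_{i<s}f(x_{v_i}\mid x_{v_{i+1}})\prod_{i>s}f(x_{v_i}\mid x_{v_{i-1}})\prod_{v\notin p}f(x_v).
$$

This is a factorization along $D$. Such a $D$ exists by (M), so $f$ is consistent with every member of $[G]$. For each $b\in A$, the variable $x_b$ occurs only in its own factor. Deleting these factors is therefore the same as integrating out $x_A$, and $\Phi_Df=f(x_Y)$.

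*Suppose $a\to v_1$ is in $D$.* By (P1), no parent of $a$ lies on $p$. The other vertices of $A$ are off $p$. So for every $b\in A$, the variable $X_b$ is independent of $X_{\mathrm{pa}_D(b)}$, and the deleted factors multiply to $\prod_{b\in A}f(x_b)=f(x_A)$. The integrand in (1) is thus $f(x)/f(x_A)$, and $\Phi_Df=f(x_Y\mid x_A)$. ∎

**Lemma 5 (agreement).** *If $G$ has no bad path, then $\Phi_D=\Phi_{D'}$ for all $D,D'\in[G]$.*

*Proof.* By Lemma 3, we may assume that $D$ and $D'$ differ only in a covered arrow, which is $u\to w$ in $D$ and $w\to u$ in $D'$. This edge is undirected in $G$.

If $u$ and $w$ both lie in $A$, neither of their factors appears in (1). If neither lies in $A$, both factors appear, and their product is unchanged by (2). By symmetry, it remains to treat $u\in A$, $w\notin A$.

Deleting the vertices of $A$ from $D$ and from $D'$ gives the same DAG. Let $R$ consist of $Y$ and its ancestors in that DAG. Then $w\notin R$. Otherwise $D$ would have a directed path to $Y$ that starts with $u\to w$ and meets $A$ only in $u$. That path would be bad in $G$, because a backward arrow would close a cycle in $D$.

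In (1), integrate out the variables outside $A\cup R$, children before parents. None of them has a child in $R$. So each in turn occurs only in its own factor, which integrates to $1$. Only the factors of the vertices in $R$ remain. As $u,w\notin R$, these are the same for $D$ and $D'$. ∎

**Proof of Theorem 1.** By (M), each step of the recursion splits the current finite set of DAGs into two nonempty parts. So the recursion terminates, and (iii) holds. No output graph has a bad path, so Lemma 5 gives (i).

For (ii), let $H$ be the last common ancestor of $G_i$ and $G_j$ in the recursion tree. The graphs $G_i$ and $G_j$ orient the first edge of a shortest bad path of $H$ in opposite ways. Lemma 4, applied to $H$, gives a density for which their effects differ. It is consistent with $G$ because $[H]\subseteq[G]$. ∎

**Proof of Theorem 2.** In (a), both orientations of $a-v$ occur in $[H]\subseteq[G]$ by (M). Lemma 4, applied to $G$, shows that they give different effects. In (b), "if" is Lemma 5, and "only if" is (a) with $H=G$. ∎

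## 5. An example and two remarks

**Example.** The smallest shielded bad path is $a-v-y$ with the chord $a\to y$. This MPDAG represents three DAGs, with topological orders $(v,a,y)$, $(a,v,y)$ and $(a,y,v)$. For the chain of Lemma 4, the means of $X_y$ under $\mathrm{do}(x_a)$ are $0$, $x_a/4$ and $x_a/4$. In the third DAG the path has a collider, and the whole effect passes through the chord. The proof never has to compute that factorization, because it looks only at the parents of $a$.

**Remark 1 (densities with zeros).** If $f$ has zeros, (1) may depend on the choice of conditionals, even for the single DAG $a\to y$. The proof of Lemma 5 still applies to each choice. Start with any factorization of $f$ along $D$. At each reversal, define the two new factors from the two old ones by Bayes' rule (2), choosing an arbitrary conditional density where the rule leaves it undefined. This gives a factorization of $f$ along $D'$ with the same effect.

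So when $G$ has no bad path, all members of $[G]$ allow the same set of effects. If $f$ determines the effect under one member, it determines the same effect under all of them. The density in Lemma 4 is positive, so parts (ii) and (iii) of Theorem 1 are unaffected.

**Remark 2 (other state spaces).** Gaussianity was used only to compute the two means in Lemma 4. Any positive Markov chain with dependent endpoints separates the two branches. For binary variables, take a uniform $\pm1$ chain that keeps its sign with probability $3/4$ at each step, and independent uniform signs off the path. The two means are again $0$ and $2^{-k}x_a$. Thus the same proof gives Theorems 1 and 2 when all variables are required to be binary.
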